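\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}: }
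\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Dimension-free analyticity of the SRB measure of coupled Anosov maps of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple finitely or countably many copies of an analytic Anosov diffeomorphism, or expanding map, of a torus. The only assumption on the coupling is that each of its components is holomorphic and small in a polystrip: there is no lattice, and no decay or summability of the interaction. We prove that the SRB measure is a holomorphic function of the coupling, with values in the functionals of norm one, and that it mixes exponentially. All constants are independent of the number of sites. The mean values of all local analytic observables are analytic on one and the same interval of real couplings. The proof represents the complex dynamics by probability kernels and uses no cluster expansion. We also show that smallness cannot be replaced by uniform hyperbolicity, by giving a nearest neighbor lattice of cat maps which is uniformly Anosov and has a first order phase transition.
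\end{abstract}

\section{Introduction and Main Results}

The stationary state of a chaotic system out of equilibrium is described by its SRB measure, and transport coefficients are derivatives of this measure with respect to the forces \cite{GC,Rue}. For a fixed smooth uniformly hyperbolic attractor these derivatives exist. For an extended system one must also ask whether they, and the series they generate, remain under control as the number of degrees of freedom grows. Coupled maps are the simplest models for this question.

Let $\T=\R/2\pi\Z$, and let $s:\T^d\to\T^d$ be a real analytic Anosov diffeomorphism or a real analytic expanding map. It need not be close to a linear map. Let $I$ be a finite or countable set of {\it sites}. The phase space is $\cX=(\T^d)^I$ with the product topology, and $m$ denotes normalized Lebesgue measure, on $\cX$ as well as on $\T^d$. For $r>0$ put
\[
D_r=\{z\in\C^d/2\pi\Z^d:\ |\Im z_j|\le r,\ j=1,\dots,d\}.
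\]
Let $\cA_r$ be the closure of the trigonometric polynomials in finitely many variables in the norm $\|O\|_r=\sup_{D_r^I}|O|$. For finite $I$ it contains every function holomorphic near $D_r^I$. A function is {\it local} if it depends on finitely many sites. A {\it coupling} is a family $f=(f^\xi)_{\xi\in I}$, $f^\xi\in\cA_r^d$, with
\[
\|f\|_r=\sup_{\xi\in I}\max_{j\le d}\|f^\xi_j\|_r<\infty .
\]
It is {\it real} if it is real on $\cX$, and then it defines the continuous map
\begin{equation}
S_f:\cX\to\cX,\qquad S_f^\xi(x)=s(x_\xi)+f^\xi(x).
\end{equation}
The {\it SRB measure} of $S_f$ is the weak limit of the time averages of the images of $m$. For real $x$, Cauchy's estimate bounds $Df(x)$ by $\|f\|_r/r$ as an operator on $\ell^\infty$. So for finite $I$ and small $\|f\|_r$ the map $S_f$ is Anosov, or expanding, and this is the classical notion.

On the lattice $I=\Z^n$, SRB measures for weak short range couplings were constructed in \cite{BS,PS,BK,JP}. Jiang and de la Llave \cite{JL} proved smooth dependence and linear response for couplings with prescribed spatial decay. Analyticity for coupled Anosov maps is the theorem of Bonetto, Falco and Giuliani \cite{BFG}. They treat maps of $\T^2$ with a translation invariant analytic coupling $\e f$ of finite range, and show that the mean value of a local analytic observable $O$ is analytic for $|\e|<\e_0(O)$ in the thermodynamic limit. For expanding circle maps, Rugh \cite{Ru02}, following \cite{FR}, dispensed with the lattice and allowed analytic couplings which are sums of many-body terms with summable norms. Mean field couplings are treated in \cite{Ja} for circle maps and in \cite{BLS} for Anosov maps.

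We show that a bound on the size of the coupling is all that is needed.

\stat{Theorem}{\it Given $s$ and $r$ there are $\e_0>0$ and $\kappa<1$, independent of $I$, and for each coupling with $\|f\|_r<\e_0$ a linear functional $\mu_f$ on $\cA_r$, such that the following holds for $O,O'\in\cA_r$.
\begin{description}
\item{(1)} The function $f\mapsto\mu_f(O)$ is holomorphic in the ball $\|f\|_r<\e_0$, and $|\mu_f(O)|\le\|O\|_r$.
\item{(2)} If $f$ is real, $\mu_f$ is an $S_f$-invariant probability measure, and for all $n\ge0$
\[
|m(O\circ S_f^n)-\mu_f(O)|\le2\kappa^n\|O\|_r,\qquad
|\mu_f(O'\cdot O\circ S_f^{n+1})-\mu_f(O')\mu_f(O)|\le2\kappa^n\|O\|_r\|O'\|_r .
\]
For $m$-almost every point, the time average of every continuous function converges to its $\mu_f$-mean.
\item{(3)} Let $V_N\uparrow I$ be finite sets, and let $f_N$ be couplings on $V_N$ with $\sup_N\|f_N\|_r<\e_0$ and $f_N^\xi\to f^\xi$ in $\cA_r^d$ for each $\xi$. Then $\mu_{f_N}(O)\to\mu_f(O)$ for local $O$.
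\item{(4)} Let $\e\mapsto f_\e$ be a holomorphic map from the unit disc into the ball, real for real $\e$. Let $O$ now be any local function holomorphic in the interior of $D_{r'}^I$, where $0<r'\le r$. Then $\mu_{f_\e}(O)$ is real analytic on all of $(-1,1)$, and extends holomorphically to
\[
\Big\{|\e|<1:\ \Big|\arg\frac{1+\e}{1-\e}\Big|<\frac{\pi r'}{2r}\Big\}.
\]
\end{description}}

Item (3) covers periodic boundary conditions, and those in which the variables outside $V_N$ are frozen at arbitrary values. Items (3) and (4) thus contain the main theorem of \cite{BFG} and its extension to nonlinear $s$. The real interval of analyticity no longer depends on the observable, and the complex domain does not depend on its support. The estimates in (1) and (2) hold for observables involving all the sites.

The hypothesis allows arbitrary summable pair interactions, mean field interactions, and sites that influence all the others. It also allows couplings that are not uniformly summable, and for these the result goes beyond \cite{Ru02} even for circle maps. For instance, let $d=1$ and $|I|=N$, and let $J^\xi$ be Hadamard matrices. Then
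\[
f^\xi(x)=\e N^{-3/2}\sum_{\eta,\zeta}J^\xi_{\eta\zeta}\cos x_\eta\cos x_\zeta
\]
satisfies $\|f\|_r\le|\e|\cosh^2r$, while the moduli of the coefficients of $f^\xi$ add up to $|\e|\sqrt N$.

There are two natural ways to ask for more, and both fail. One may ask for a complex domain common to all analytic observables. Appendix A shows that in general the width of the domain in (4) cannot be of larger order than $r'$. One may also ask for analyticity as long as the system stays uniformly hyperbolic. Appendix B gives a counterexample in the setting of \cite{BFG}: cat maps on $\Z^2$, an analytic translation invariant nearest neighbor coupling $\e f$, and periodic boundary conditions. It also gives an analytic family of such uniformly Anosov lattices along which the limiting SRB measure jumps. Phase transitions were known for other coupled maps, built to imitate stochastic automata \cite{GM,Ma,BaK,dM}, and in mean field \cite{BL}.

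The proof treats each site as a single system driven by a small complex force. The statistics of such a system are given by complex weights, whose product over many sites is exponentially large. The main step shows that, when tested against holomorphic functions, one time step can be rewritten with {\it positive} weights, in a way that is preserved under iteration. Products of probability measures cost nothing, so the number of sites drops out.

Several ingredients have predecessors. Shadowing is the source of analyticity in \cite{BFG}, and integration over the distinguished boundary of a polystrip is used in \cite{FR,Ru02}. Representing complex weights by probabilities on a complexified space is an idea from lattice field theory \cite{We}; see \cite{SW} for dimension-free estimates in this spirit. Contraction by the Schwarz lemma goes back to \cite{EH}; see also \cite{Ru10}.

Section 2 collects what is needed about the map $s$. Section 3 studies one driven site, and section 4 introduces a Banach space of states for it. The positive representation is constructed in section 5, and the theorem is proved in section 6. In sections 2--6 the constants $C,c>0$ do not depend on $I$, on the time horizon or on the coupling. On $\C^d$ we use the maximum norm.

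\section{Anosov Systems}

\subsection{Geometric Properties}

For $\bu=(u_0,\dots,u_T)\in(\T^d)^{T+1}$ define $\cD=\cD(\bu):(\C^d)^{T+1}\to(\C^d)^T$ by
\[
(\cD v)_t=v_{t+1}-Ds(u_t)v_t,\qquad 0\le t<T .
\]
Suppose that $\bu$ is an orbit. Let $P^-$ and $P^+$ be the stable and unstable projections, with $P^-=0$ for an expanding map. The equation $\cD v=\zeta$ has the solution
\[
v_t=\sum_{j<t}Ds^{t-j-1}(u_{j+1})P^-(u_{j+1})\zeta_j-\sum_{j\ge t}\big(Ds^{j+1-t}(u_t)\big)^{-1}P^+(u_{j+1})\zeta_j ,
\]
whose kernel decays exponentially in $|t-j|$. So $\cD$ has a right inverse bounded in $\ell^2$, and $c\le\cD\cD^*\le C$. The matrix $\cD\cD^*$ is block tridiagonal. The series $(\cD\cD^*)^{-1}=C^{-1}\sum_n(1-\cD\cD^*/C)^n$ therefore gives
\begin{equation}\label{green}
|((\cD\cD^*)^{-1})_{tj}|\le C\vartheta_0^{|t-j|}
\end{equation}
with $\vartheta_0<1$, uniformly in $T$ and in the orbit.

\subsection{Symbolic Dynamics}

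Anosov diffeomorphisms of tori are topologically mixing \cite{Man}, and so are expanding maps. We use the classical description of the volume as a Gibbs measure \cite{Si,Bo,GBG}, in the following form. A Markov partition gives a mixing two-sided subshift of finite type $\Sigma$ and a H\"older map $\Pi:\Sigma\to\T^d$ carrying the shift to $s$. Let $\Sigma^-$ be the set of pasts $(\sigma_j)_{j\le0}$. There exist a probability measure $\nu$ on $\Sigma^-$, transition probabilities $P(j|\sigma)$ for $\sigma\in\Sigma^-$, and a real H\"older function $\varphi$ on $\Sigma$, such that $P$ is positive exactly on the allowed transitions, $\log P$ is H\"older there, and
\begin{equation}\label{volume}
m=\Pi_*(e^{\varphi}\,\PP).
\end{equation}
Here $\PP$ is the law of the sequence whose past has law $\nu$ and whose later symbols are drawn with $P$.

The $P(j|\sigma)$ are the conditional probabilities of the SRB measure of $s$. For a diffeomorphism, $e^\varphi$ is the ratio of the conditional densities of $m$ and of that measure on the unstable plaques. For an expanding map, $e^{-\varphi}$ is the invariant density.

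\subsection{Complex Gibbs Weights}

Fix $K_1$ and $\vartheta_1<1$. Call a sequence $G=(G_0,\dots,G_T)$ of complex functions on $\Sigma$ {\it regular} if $|G_t|\le K_1$, and if $|G_t(\sigma)-G_t(\sigma')|\le K_1\vartheta_1^k$ whenever $\sigma_j=\sigma'_j$ for $|j-t|<k$. The next lemma is a version of the complex Ruelle--Perron--Frobenius theorem for sequences of potentials, see \cite{HK}. We prove the form that we need.

\stat{Lemma 1}{\it There are $\e_2>0$, $\theta_1<1$ and $C$, independent of $T$, such that for regular $G$ with $|\Im G_t|\le\e_2$
\[
\int e^{\sum_tG_t}\,d\PP=\exp\sum_{n\ge0}\lambda_n(G).
\]
The series converges absolutely, its terms are real for real $G$, and for two such sequences}
\begin{equation}\label{lambda}
|\lambda_n(G)-\lambda_n(G')|\le C\sum_t\theta_1^{|n-t|}\sup|G_t-G'_t|^{1/2}.
\end{equation}

\pf Put $\theta_0=\vartheta_1^{1/6}$. For $h$ on $\Sigma^-$, let $\var_kh$ be the largest difference of its values at two pasts with the same last $k$ symbols. Put $\osc h=\var_0h$, $[h]=\sup_k\theta_0^{-k}\var_kh$ and $\|h\|=\sup|h|+[h]$. Increasing $\vartheta_1$, we may assume that $\log P$ has finite norm.

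{\it Reduction to functions of the past.} Fix an allowed infinite continuation of each symbol. Let $G_t^{(n)}$ be $G_t$ evaluated on the sequence obtained by continuing $(\sigma_j)_{j\le n}$ in this way. Put $G_{t,t}=G_t^{(t)}$ and $G_{t,n}=G_t^{(n)}-G_t^{(n-1)}$ for $n>t$. Then $\sum_tG_t=\sum_n\Phi_n$, where $\Phi_n=\sum_{t\le n}G_{t,n}$ depends only on $(\sigma_j)_{j\le n}$ and is viewed as a function on $\Sigma^-$. Regularity gives $|G_{t,n}|\le K_1\vartheta_1^{n-t}$ and
\[
\var_kG_{t,n}\le2K_1\min(\vartheta_1^{n-t},\vartheta_1^{k-n+t})\le2K_1\vartheta_1^{(n-t+k)/3}.
\]
Both quantities are also at most $4\sup|G_t|$. Taking geometric means,
\begin{equation}\label{tele}
\|\Phi_n\|\le C\sum_{t\le n}\theta_0^{n-t}\sup|G_t|^{1/2}.
\end{equation}
The construction is linear, so the same bound applies to $\Im G$ and to $G-G'$. In particular $\|\Phi_n\|\le C$, $\|\Im\Phi_n\|\le C\e_2^{1/2}$ and $\sum_n\|\Phi_n\|<\infty$. With $\cP_nh(\sigma)=\sum_jP(j|\sigma)e^{\Phi_n(\sigma j)}h(\sigma j)$, the integral in the lemma is the limit of $\int e^{\Phi_0}\cP_1\cdots\cP_n1\,d\nu$.

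{\it Real potentials.} Suppose that any two symbols can be joined in exactly $p$ steps, and let $L>p$. Consider
\[
\Gamma_n(\chi)=\log\cP_{n+1}\cdots\cP_{n+L}e^\chi
\]
for real $\Phi$ and $\chi$. The operator $\cP_{n+1}\cdots\cP_{n+L}$ sums over continuations of length $L$, with positive weights. If two pasts share their last $k\ge1$ symbols, the weights of a given continuation differ by a factor $e^{O(\theta_0^k)}$. For two arbitrary pasts, the total weights of the continuations with given symbols in the places $p,\dots,L$ differ by a bounded factor. Neither bound depends on $L$. Hence $[\Gamma_n(\chi)]\le B_0+\theta_0^{L-p}[\chi]$ for a constant $B_0$. Put $B=4B_0$.

The derivative of $\Gamma_n$ at $\chi$ is a Markov operator $\cM$. For $[\chi]\le B$ the same two comparisons give
\[
[\cM h]\le C\osc h+\theta_0^L[h],\qquad \osc\cM h\le(1-c)\osc h+\theta_0^{L-p}[h],
\]
with $C,c$ independent of $L$. Put $|h|_\circ=\osc h+\frac{c}{2C}[h]$, and fix $L$ large. Then $|\cM h|_\circ\le(1-c/2)|h|_\circ$, and $[\chi]\le B$ implies $[\Gamma_n(\chi)]\le B/2$.

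{\it Complex potentials.} Normalize $\chi$ and $\Gamma_n(\chi)$ to vanish at a fixed past. When the real parts of $\chi,\Phi_{n+1},\dots,\Phi_{n+L}$ are bounded and their imaginary parts are small, all terms of the sum defining $\Gamma_n$ have small argument. So $\Gamma_n$ is a bounded holomorphic function of these data, and by Cauchy's estimates its derivative is Lipschitz. Choose $\delta_1$ small, and then $\e_2$ much smaller. Then $\Gamma_n$ maps the convex set $\{[\Re\chi]\le B,\ |\Im\chi|_\circ\le\delta_1\}$ into itself, contracts $|\cdot|_\circ$ on it by $1-c/4$, and is Lipschitz in the $\Phi_j$.

Iterate from $\chi=0$ at a remote time, and let that time tend to infinity. For $n\in L\mathbb N$ we get normalized functions $\chi_n$ and numbers $\lambda_n$ with
\[
\cP_{n+1}\cdots\cP_{n+L}e^{\chi_{n+L}}=e^{\lambda_n+\chi_n}.
\]
Put $\lambda_n=0$ for the other $n$, and add to $\lambda_0$ the number $\log\int e^{\Phi_0+\chi_0}d\nu$, whose integrand has small argument. By the contraction, replacing $\Phi$ by $\Phi'$ changes $\lambda_n$ by at most $C\sum_{j\ge n}(1-c/4)^{(j-n)/L}\|\Phi_j-\Phi'_j\|$. Since $\lambda_n=0$ for $\Phi=0$, this proves absolute convergence and justifies the passage to the limit in the integral. Together with \eqref{tele} it gives \eqref{lambda}.\eop

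\section{A Single Site Driven by a Complex Force}

\subsection{Two Kernels}

Let $Y=(\T\times\{\pm1\})^d$, with its normalized invariant measure $dy$. We identify $(u,\tau)\in Y$ with the point $y=u+ir\tau$ of the distinguished boundary of $D_r$. For $k\in\Z^d\setminus\{0\}$ let $j=j(k)$ be the first index with $k_j\ne0$. Define
\[
q_y(x)=\sum_{k}\frac{e^{ik\cdot(x-u)}}{\prod_l\cosh(rk_l)},\qquad
\tilde q_y(x)=\sum_{k\ne0}\frac{-i\tau_j\,e^{ik\cdot(x-u)}}{\sinh(rk_j)\prod_{l\ne j}\cosh(rk_l)} .
\]
Both are holomorphic in the interior of $D_r$ and real on $\T^d$. Moreover $q_y>0$ on $\T^d$, since by Poisson summation each of its $d$ factors equals $\frac\pi r\sum_n\operatorname{sech}\frac{\pi(x_l-u_l+2\pi n)}{2r}$. For every $g$ in the one-site algebra $\cA_r$, and $x$ in the interior of $D_r$,
\begin{equation}\label{kernels}
\int_Yg(y)q_y(x)\,dy=g(x),\qquad \int_Yg(y)\tilde q_y(x)\,dy=i\big(g(x)-m(g)\big).
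\end{equation}
It suffices to check this on $g=e^{ik\cdot x}$, where it is immediate. The second identity says that a {\it real} kernel can produce a factor $i$.

Fix $r_0\in(0,r)$ and $K_0\ge1$ such that $q_y=e^{\phi_y}$ with $\|\phi_y\|_{r_0}\le K_0$ for all $y$. Let $\cH$ be the one-site algebra $\cA_{r_0}$. Call $g\in\cH$ {\it admissible} if $g=e^\phi$ with $\phi\in\cH$ real on $\T^d$ and $\|\phi\|_{r_0}\le K_0$. If $g$ is real and $\|g\|_{r_0}\le1/2$, then $1+g$ is admissible. So every $g\in\cH$ is a combination of three admissible functions with coefficients $O(\|g\|_{r_0})$.

Let $\e_1>0$ be a small constant, fixed in section 3.3. A {\it letter} is a pair $b=(g,a)$ with $g$ admissible and $a\in\C^d$, $|a|<\e_1$. A {\it word} $w=(g_0,a_0)\cdots(g_{T-1},a_{T-1})$ is a finite sequence of letters, possibly empty. Its length is $|w|$, and $\bar w$ is the word with the $a_t$ conjugated. For real $a_t$ put
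\begin{equation}\label{Zdef}
Z(w)=\int\prod_{t<T}g_t(x_t)\,dm(x_0),\qquad x_{t+1}=s(x_t)+a_t .
\end{equation}
For complex $a_t$ of fixed size the orbit leaves the domain of analyticity. We therefore continue $Z$ by a change of variables.

\subsection{Shadowing}

Fix $T$, and fix $\vartheta\in(\vartheta_0,1)$. Consider functions of $\omega=(u,a)$, where $u\in\T^d$, $a=(a_t)_{t<T}$ and $|a_t|<\e_1$. Write $u_t=s^t(u)$. For two such points put
\[
\Delta_t=\sum_j\vartheta^{|t-j|}\big(\operatorname{dist}(u_j,u'_j)+|a_j-a'_j|/\e_1\big).
\]
For a sequence of functions $v=(v_t)$, and a block matrix of functions $X=(X_{tj})$, put
\begin{align*}
\|v\|&=\sup|v_t(\omega)|+\sup\Delta_t^{-1}|v_t(\omega)-v_t(\omega')|,\\
\|X\|&=\sup\sum_j\vartheta^{-|t-j|}|X_{tj}(\omega)|+\sup\Delta_t^{-1}\sum_j|X_{tj}(\omega)-X_{tj}(\omega')| .
\end{align*}
The suprema are over $t$ and $\omega\ne\omega'$. Since $\Delta_j\le\vartheta^{-|t-j|}\Delta_t$, we have $\|XX'\|\le\|X\|\|X'\|$ and $\|Xv\|\le\|X\|\|v\|$.

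\stat{Lemma 2}{\it For $\e_1$ small, independently of $T$, there are functions $v_t(u,a)\in\C^d$ and $\psi_t(u,a)\in\C$, $0\le t\le T$, holomorphic in $a$ and real for real $a$, with $\|v\|+\|\psi\|\le C\e_1$. For real $a$ and every continuous $F$,}
\begin{equation}\label{change}
\int F(x_0,\dots,x_T)\,dm(x_0)=\int F(u_0+v_0,\dots,u_T+v_T)\,e^{\sum_t\psi_t}\,dm(u).
\end{equation}

\pf For arbitrary $\bu\in(\T^d)^{T+1}$ and small $\zeta\in(\C^d)^T$ put $v=\cD(\bu)^*\zeta$ and
\[
\cF_t(\bu,\zeta)=v_{t+1}-s(u_t+v_t)+s(u_t)=(\cD\cD^*\zeta)_t-R_t(v),
\]
where $R_t(v)=s(u_t+v_t)-s(u_t)-Ds(u_t)v_t$. We solve $\cF=a$ along the orbit of $u$.

We have $\|\cD\|,\|\cD^*\|\le C$ and $\|a\|\le2\e_1$. By \eqref{green} and the identity $X^{-1}-X'^{-1}=X^{-1}(X'-X)X'^{-1}$, also $\|(\cD\cD^*)^{-1}\|\le C$. The power series of $s$ gives $\|R(v)-R(v')\|\le C(\|v\|+\|v'\|)\|v-v'\|$ for small arguments. So
\[
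\zeta\mapsto(\cD\cD^*)^{-1}\big(a+R(\cD^*\zeta)\big)
\]
is a contraction of a ball of radius $C\e_1$. Its fixed point is holomorphic in $a$ and real for real $a$. This defines $v$.

At the solution, $\partial_\zeta\cF-\cD\cD^*$ and $\partial_\bu\cF$ have norm $O(\e_1)$, because they are band matrices of analytic functions vanishing at $\zeta=0$. Hence
\[
X=(\partial_\bu\cD^*)\zeta-\cD^*(\partial_\zeta\cF)^{-1}\partial_\bu\cF
\]
satisfies $\|X\|\le C\e_1$. Put $\psi_t=\operatorname{Tr}(\log(1+X))_{tt}$. Then $\|\psi\|\le C\e_1$ and $e^{\sum\psi_t}=\det(1+X)$.

Let $a$ be real. By the implicit function theorem the solution extends analytically to all $\bu$ near a given orbit, and $\partial v/\partial\bu=X$ on the orbit. The points $x_t=u_t+v_t$ satisfy
\[
x_{t+1}-s(x_t)-a_t=u_{t+1}-s(u_t).
\]
Use $u_0$ and the right sides as coordinates for $\bu$, and $x_0$ and the left sides as coordinates for $(x_t)$. Both changes of coordinates have Jacobian one, and in these coordinates the map $\bu\mapsto(x_t)$ fixes everything but the first point. So $u\mapsto u+v_0(u,a)$ has Jacobian $\det(1+X)>0$. It is homotopic to the identity, hence a diffeomorphism of $\T^d$, and \eqref{change} follows.\eop

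\subsection{Loss of Memory}

Formula \eqref{change} continues $Z(w)$ holomorphically to all $|a_t|<\e_1$. It also defines $Z$ for arbitrary $g_t\in\cH$, as a multilinear function. The following properties are clear for real $a$, and so hold in general: $Z$ does not depend on the last $a_t$, and it is unchanged when a letter $(1,a)$ is appended.

\stat{Proposition 3}{\it For $\e_1$ small, $Z$ vanishes on no word. There are $A_0$ and $\theta<1$ such that $Z(bw)=e^{\Lambda(b,w)}Z(w)$ for all letters $b$ and words $w$, where $\Lambda(\bar b,\bar w)=\overline{\Lambda(b,w)}$ and}
\begin{equation}\label{memory}
|\Lambda(b,w)|\le A_0,\qquad|\Lambda(b,ww')-\Lambda(b,w)|\le A_0\theta^{|w|}.
\end{equation}

\pf Write $g_t=e^{\phi_t}$ and $\phi_T=0$. By \eqref{volume} and \eqref{change}, $Z(w)=\int e^{\sum G_t}d\PP$, where $u=\Pi(\sigma)$ and
\[
G_t=\phi_t(u_t+v_t)+\psi_t+\delta_{t,0}\,\varphi .
\]
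Let $b=(g,a)$, and let $s_*g$ be the density of the image of $g\,m$ under $s$. For real data, $Z(bw)$ is the integral \eqref{Zdef} with the extra factor $(s_*g)(x_0-a)$. The function $\log s_*g$ is real on $\T^d$, and holomorphic and bounded in a strip, uniformly in $g$. So $Z(bw)=\int e^{\sum\tilde G_t}d\PP$, where $\tilde G$ is obtained by adding $\log(s_*g)(u+v_0-a)$ to $G_0$.

If $\sigma_j=\sigma'_j$ for $|j-t|<k$ and the forces are the same, then $\Delta_t$ is exponentially small in $k$. Hence $G$ and $\tilde G$ are regular, with constants independent of $\e_1$, and their imaginary parts are $O(\e_1)$. Fix $\e_1$ so that Lemma 1 applies. Then $Z(w)\ne0$, and we can take
\[
\Lambda(b,w)=\sum_n\big(\lambda_n(\tilde G)-\lambda_n(G)\big).
\]
By \eqref{lambda} the $n$-th term is $O(\theta_1^n)$. The sum is continuous in the forces and real for real forces, so it is the unique such logarithm of $Z(bw)/Z(w)$. It therefore has the stated symmetry, and does not change when letters $(1,0)$ are appended to $w$.

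Pad $w$ in this way to the length of $ww'$, and let $k$ be the original length of $w$. For $t<k$, Lemma 2 shows that the functions $G_t$ of the two words differ by at most $C\vartheta^{k-t}$. The same holds for $\tilde G_t$. By \eqref{lambda} the $n$-th terms of the two series differ by at most $C\min(\theta_2^n,\theta_2^{k-n})$, for some $\theta_2<1$. Summing over $n$ gives \eqref{memory}.\eop

\section{The States of a Site}

\subsection{A Banach Space}

We describe the state of a site by what it predicts under all future forces. A {\it state} is a function $\rho$ on the finite sequences of pairs $(g_t,a_t)$, $g_t\in\cH$, $|a_t|<\e_1$, which is linear in each $g_t$, holomorphic in the $a_t$, independent of the last $a_t$, and unchanged when a pair $(1,a)$ is appended. Thus $Z$ is a state. A state is determined by its values on words. We write $\rho(g)$ for $\rho((g,a))$, and call $\rho(1)=\rho(\emptyset)$ the {\it mass} of $\rho$.

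For a function $h$ on words put
\[
[h]=\sup_{w,w'}\theta^{-|w|}|h(ww')-h(w)|,\qquad\|h\|=|h(\emptyset)|+[h].
\]
Then $\sup|h|\le\|h\|$, $\|hh'\|\le2\|h\|\|h'\|$ and $[h(b\,\cdot)]\le\theta[h]$. Put $\hat\rho=\rho/Z$ on words. Let $\cB$ be the Banach space of states with $\|\rho\|:=\|\hat\rho\|<\infty$. Call $\rho$ {\it real} if $\rho(\bar w)=\overline{\rho(w)}$ on words. Every $\rho\in\cB$ is uniquely $\alpha+i\beta$ with $\alpha,\beta$ real, and $\|\alpha\|,\|\beta\|\le\|\rho\|$.

Multiplication by $g$, followed by one step of the dynamics with force $a$, is the operator
\[
(\cL_{g,a}\rho)(w)=\rho\big((g,a)w\big).
\]
The mass of $\cL_{g,a}\rho$ is $\rho(g)$, whatever $a$ is. For real $g$, the operator $\cL_{g,0}$ preserves real states. For a letter $b$,
\begin{equation}\label{shift}
\widehat{\cL_b\rho}(w)=\hat\rho(bw)\,e^{\Lambda(b,w)},
\end{equation}
so $\|\cL_b\|\le C$ by Proposition 3. By linearity, $\|\cL_{g,a}\|\le C\|g\|_{r_0}$ for all $g\in\cH$. The norm is built from evaluations, each holomorphic in $a$, so Cauchy's estimates apply. They show that $\cL_{g,a}$ is a norm convergent power series in $a$, and that
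\begin{equation}\label{Llip}
\|\cL_{g,a}-\cL_{g,0}\|\le C|a|\,\|g\|_{r_0}\qquad\text{for }|a|\le\e_1/2 .
\end{equation}

Let $e=(1,0)$, and let $\beta$ have zero mass. Then $\hat\beta(e^n)=0$, so $\|\hat\beta(e^n\,\cdot)\|\le\theta^n\|\beta\|$. Also $Z(e^nw)/Z(w)=\exp\sum_{j<n}\Lambda(e,e^jw)$. Since $\Lambda(e,e^j)=0$, \eqref{memory} gives $\|\Lambda(e,e^j\,\cdot)\|\le A_0\theta^j$. Hence $\|\cL_e^n\beta\|\le C\theta^n\|\beta\|$. On states of zero mass, $\|\beta\|_*=\sup_n\theta^{-n}\|\cL_e^n\beta\|$ is therefore an equivalent norm, and
\begin{equation}\label{gap}
\|\cL_e\beta\|_*\le\theta\|\beta\|_* .
\end{equation}

\subsection{Two Nested Sets of States}

Let $\cK_A$ be the set of states $\alpha$ with $\hat\alpha=e^\chi$, where $\chi(\emptyset)=0$, $\chi(\bar w)=\overline{\chi(w)}$ and $[\chi]\le A$. They are real and have mass one. Fix $A$ with $\theta A+A_0\le A-2$. If $\alpha\in\cK_A$ and $g$ is admissible, \eqref{shift} and \eqref{memory} give
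\begin{equation}\label{cone}
e^{-A-A_0}\le\alpha(g)\le e^{A+A_0},\qquad \cL_{g,0}\alpha/\alpha(g)\in\cK_{A-2}.
\end{equation}
Let $A'\le A$, and let $\gamma$ be real, of zero mass and of small norm. Expanding $\log(1+\hat\gamma e^{-\chi})$ we find
\begin{equation}\label{open}
\alpha\in\cK_{A'}\ \Longrightarrow\ \alpha+\gamma\in\cK_{A'+C\|\gamma\|}.
\end{equation}
For a small $\delta>0$, fixed in the next section, define
\[
\cS=\{\alpha+i\beta:\ \alpha\in\cK_A,\ \|\beta\|_*\le\delta\},\qquad
\cS'=\{\alpha+i\beta:\ \alpha\in\cK_{A-1},\ \|\beta\|_*\le\tfrac{1+\theta}2\delta\},
\]
where $\beta$ is real and of zero mass. These sets are bounded, and $Z\in\cS'$. By \eqref{open} there is $\eta>0$ such that
\begin{equation}\label{inside}
\rho\in\cS',\quad\gamma\in\cB,\quad\gamma(1)=0,\quad\|\gamma\|\le\eta\quad\Longrightarrow\quad\rho+\gamma\in\cS .
\end{equation}

\section{The Positive Representation}

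By \eqref{kernels}, $\cL_{g,a}\rho=\int g(y)\cL_{q_y,a}\rho\,dy$. One can read this as an observation of the site, with outcome $y$ and weight $\rho(q_y)$. If $\rho$ is not real, the weight is complex. The next proposition removes this defect. The imaginary part of the state is carried along without being observed, so that it contracts by \eqref{gap}. The resulting error is made real by means of $\tilde q_y$.

\stat{Proposition 4}{\it There are $\delta>0$ and $\e_0\in(0,\e_1/2)$ with the following property. For each $\rho\in\cS$ there are a probability density $p$ on $Y$ and states $\rho_{y,a}$, continuous in $y$ and holomorphic and bounded in $|a|<\e_1$, such that $\rho_{y,a}\in\cS'$ for $|a|\le\e_0$, and
\begin{equation}\label{rep}
\int_Yg(y)\,\cL_{q_y,a}\rho\,dy=\int_Yg(y)\,\rho_{y,a}\,p(y)\,dy
\end{equation}
for all $a$ and all $g$ in the one-site algebra $\cA_r$.}

\pf Write $\rho=\alpha+i\beta$. Put $p_0(y)=\alpha(q_y)$ and $k_y=\tilde q_y-\alpha(\tilde q_y)$. By \eqref{cone}, $c\le p_0\le C$. The functions $k_y$ are real and bounded in $\cH$. By \eqref{kernels},
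\[
\int g(y)p_0(y)\,dy=\alpha(g),\qquad\int g(y)k_y\,dy=i\big(g-\alpha(g)\big).
\]
Define
\[
\sigma_{y,a}=\cL_{q_y,a}\alpha+\cL_{k_y,a}\beta+i\,p_0(y)\,\cL_{1,a}\beta .
\]
Then
\[
\int g(y)\sigma_{y,a}\,dy=\cL_{g,a}\alpha+i\cL_{g,a}\beta-i\alpha(g)\cL_{1,a}\beta+i\alpha(g)\cL_{1,a}\beta=\cL_{g,a}\rho .
\]
The mass of $\sigma_{y,a}$ is $p(y)=p_0(y)+\beta(k_y)$. It is real, independent of $a$, and equal to $p_0(y)(1+O(\delta))$. So $p\ge c$ for small $\delta$, and the choice $g=1$ gives $\int p\,dy=1$. Put $\rho_{y,a}=\sigma_{y,a}/p(y)$. This proves \eqref{rep}.

The real part of $\rho_{y,0}$ has mass one, and is within $C\delta$ of $\cL_{q_y,0}\alpha/p_0(y)\in\cK_{A-2}$. The imaginary part is $(p_0(y)/p(y))\cL_e\beta$. By \eqref{Llip}, the difference $\rho_{y,a}-\rho_{y,0}$, which has zero mass, has norm at most $C|a|$. Using \eqref{open} and \eqref{gap} we get, for $|a|\le\e_0$,
\[
\Re\rho_{y,a}\in\cK_{A-2+C(\delta+\e_0)},\qquad\|\Im\rho_{y,a}\|_*\le\theta(1+C\delta)\delta+C\e_0 .
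\]
Choose first $\delta$ and then $\e_0$ small enough.\eop

\section{Analyticity of the SRB measure}

\subsection{Finite Systems}

Let $I$ be finite and $\|f\|_r<\e_0$. For $O\in\cA_r$, and a bounded multilinear form $V$ on $\cB^I$, define a new such form by
\[
(\cT_OV)(\rho)=\int_{Y^I}O(y)\,V\Big(\big(\cL_{q_{y_\xi},f^\xi(y)}\,\rho_\xi\big)_{\xi\in I}\Big)\,dy,\qquad\rho=(\rho_\xi)_{\xi\in I}.
\]
It depends holomorphically on $f$. Write $\cT=\cT_1$ and $\one(\rho)=\prod_\xi\rho_\xi(1)$. Then $\cT\one=\one$. Let $\mathbf Z=(Z,\dots,Z)$. We claim that for real $f$
\begin{equation}\label{ident}
m\Big(\prod_{t=0}^nO_t\circ S_f^t\Big)=(\cT_{O_0}\cdots\cT_{O_n}\one)(\mathbf Z).
\end{equation}

Indeed, the right side is
\[
\int\prod_tO_t(y_t)\prod_\xi Z\big((q_{y_{0,\xi}},f^\xi(y_0))\cdots(q_{y_{n,\xi}},f^\xi(y_n))\big)\,dy_0\cdots dy_n .
\]
Replace $f$ by $\e f$, with $\e$ real and very small depending on $n$. Then each $Z$ is given by \eqref{Zdef} itself, with complex orbits $x_{t+1,\xi}=s(x_{t,\xi})+\e f^\xi(y_t)$ that stay close to the real torus. Integrate over $y_n$, then over $y_{n-1}$, and so on. At each stage the integrand is $\prod_\xi q_{y_{t,\xi}}(x_{t,\xi})$ times a function of $y_t$ in $\cA_r$. By \eqref{kernels} the integration replaces $y_t$ by $x_t$. This proves \eqref{ident} for $\e f$. Both sides are real analytic in $\e\in[0,1]$, so the claim follows.

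Now let $f$ be complex and $\rho\in\cS^I$. Let $p_\xi$ and $\rho_{\xi,y,a}$ be given by Proposition 4. Then
\begin{equation}\label{main}
(\cT_OV)(\rho)=\int_{Y^I}O(y)\,V\Big(\big(\rho_{\xi,y_\xi,f^\xi(y)}\big)_{\xi\in I}\Big)\prod_\xi p_\xi(y_\xi)\,dy .
\end{equation}
To see this, expand both integrands in powers of the forces $a_\xi=f^\xi(y)$. The series converge uniformly, because $\e_0<\e_1$. Each term contains the scalar factor $O(y)\prod_\xi f^\xi(y)^{n_\xi}$, $n_\xi\in\mathbb N^d$, which belongs to $\cA_r$ as a function of each $y_\xi$. The identity \eqref{rep} holds for each Taylor coefficient in $a$. Applying it to one site after the other turns each term on the left into the corresponding term on the right.

In \eqref{main} the measure is a probability, and the arguments of $V$ lie in $\cS'$. Hence
\begin{equation}\label{maxp}
(\cT V)(\cS^I)\subset\overline{\operatorname{conv}}\,V(\cS'^I),\qquad
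\sup_{\cS^I}|\cT_OV|\le\|O\|_r\sup_{\cS'^I}|V| .
\end{equation}

\subsection{Contraction}

There is $\kappa<1$, independent of $I$, with this property: if $V(\cS^I)$ lies in a closed disc of radius $R$, then $V(\cS'^I)$ lies in a closed subdisc of radius at most $\kappa R$.

By multilinearity, $V$ maps $(\operatorname{conv}\cS)^I$ into the same disc. Let $\Omega\subset\C$ be the open neighborhood of $[0,1]$ of radius $\eta/\operatorname{diam}\cS$. For $\rho\in\cS'^I$ and $z\in\Omega$, each state $Z+z(\rho_\xi-Z)$ is in $\operatorname{conv}\cS$ by \eqref{inside}. So the polynomial
\[
z\mapsto V\big(\mathbf Z+z(\rho-\mathbf Z)\big)
\]
maps $\Omega$ into the disc. If $V(\mathbf Z)$ is on the boundary of the disc, this polynomial is constant. Otherwise the Schwarz--Pick lemma bounds the pseudohyperbolic distance from $V(\mathbf Z)$ to $V(\rho)$ by a number $\kappa<1$ depending only on $\Omega$. A pseudohyperbolic ball of radius $\kappa$ is a Euclidean disc of radius at most $\kappa R$. This proves the property.

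By \eqref{maxp}, the form $\cT_O\one$ maps $\cS^I$ into the disc $|z|\le\|O\|_r$. By induction, the sets $(\cT^n\cT_O\one)(\cS^I)$ lie in nested closed discs of radii at most $\kappa^n\|O\|_r$. Define $\mu_f(O)$ as their common point. Then $|\mu_f(O)|\le\|O\|_r$, and
\begin{equation}\label{conv}
\sup_{\cS^I}|\cT^n\cT_O\one-\mu_f(O)\one|\le2\kappa^n\|O\|_r .
\end{equation}
So $\mu_f(O)$ is the uniform limit of $(\cT^n\cT_O\one)(\mathbf Z)$. It is therefore linear in $O$ and holomorphic in $f$. This is (1) for finite $I$.

For real $f$, \eqref{ident} and \eqref{conv} give the first estimate in (2). Applying $\cT^t\cT_{O'}$ to the form in \eqref{conv}, and using \eqref{maxp}, we also get
\begin{equation}\label{two}
\big|m\big(O'\circ S_f^t\cdot(O-\mu_f(O))\circ S_f^{t+n+1}\big)\big|\le2\kappa^n\|O\|_r\|O'\|_r .
\end{equation}

\subsection{The Thermodynamic Limit}

Let $I$ be infinite, let $f_N$ be as in (3), and let $O$ be local. Such sequences exist: freeze the variables outside $V_N$.

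Suppose first that the couplings are real, and extend $f_N$ by zero outside $V_N$. Then $S_{f_N}\to S_f$ uniformly on the compact space $\cX$. So $m(O\circ S_{f_N}^n)\to m(O\circ S_f^n)$ for each $n$, and
\[
\limsup_N|\mu_{f_N}(O)-m(O\circ S_f^n)|\le2\kappa^n\|O\|_r .
\]
Hence $\mu_{f_N}(O)$ and $m(O\circ S_f^n)$ converge to a common limit $\mu_f(O)$. The first estimate in (2), and \eqref{two}, pass to the limit, and extend to all of $\cA_r$ by density.

In the complex case put $f^*(z)=\overline{f(\bar z)}$ and
\[
f^{(\zeta)}=\tfrac12(1-i\zeta)f+\tfrac12(1+i\zeta)f^* .
\]
This coupling is real for real $\zeta$, and equals $f$ at $\zeta=i$. Its norm is at most $\frac12(|\zeta+i|+|\zeta-i|)\|f\|_r$. So the functions $\zeta\mapsto\mu_{f_N^{(\zeta)}}(O)$ are holomorphic, and bounded by $\|O\|_r$, inside a fixed ellipse with foci $\pm i$. They converge for real $\zeta$. By Vitali's theorem they converge at $\zeta=i$, to a limit $\mu_f(O)$ that does not depend on the sequence. This proves (3).

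The bound $|\mu_f(O)|\le\|O\|_r$ persists, and extends $\mu_f$ to $\cA_r$. With frozen boundary conditions $f_N$ is linear in $f$, so $\mu_f(O)$ is a bounded pointwise limit of holomorphic functions of $f$. It is thus holomorphic, which proves (1).

We now finish the proof of (2), for any $I$. Trigonometric polynomials are dense in $C(\cX)$, so the images of $m$ under $S_f^n$ converge weakly to $\mu_f$. Hence $\mu_f$ is an invariant probability measure. Letting $t\to\infty$ in \eqref{two} gives the second estimate in (2). By \eqref{two}, the time average of $O-\mu_f(O)$ over $n$ steps has squared $L^2(m)$ norm $O(1/n)$. The Borel--Cantelli lemma gives almost sure convergence to zero along the squares, and hence along all $n$ because $O$ is bounded. It remains to use a countable dense set of observables.

\subsection{Mean Values of Analytic Observables}

It remains to prove (4). For $k\in(\Z^d)^I$ of finite support put $F_k(\e)=\mu_{f_\e}(e^{ik\cdot x})$. By (1), $F_k$ is holomorphic in the unit disc and bounded by $e^{r|k|_1}$. By (2), $|F_k|\le1$ on the real diameter. The map $\e\mapsto\log\frac{1+\e}{1-\e}$ takes each half of the disc to a strip of width $\pi/2$. The three lines theorem then gives
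\[
|F_k(\e)|\le\exp\Big(\frac{2r}\pi\,|k|_1\,\Big|\arg\frac{1+\e}{1-\e}\Big|\Big).
\]
The Fourier coefficients of $O$ involve finitely many sites, and satisfy $|\hat O_k|\le C_{O,r''}\,e^{-r''|k|_1}$ for every $r''<r'$. So $\sum_k\hat O_kF_k(\e)$ converges locally uniformly in the domain stated in (4). For real $\e$ its sum is $\mu_{f_\e}(O)$. The theorem is proved.

\appendix

\section{The Complex Domain Depends on the Observable}

Take a single site, and an Anosov map $s$ whose SRB measure $\mu_0$ has no real analytic density. Any $s$ with a fixed point where $|\det Ds|\ne1$ will do, since it has no absolutely continuous invariant measure \cite{Bo}. The numbers $c_k=\mu_0(e^{ik\cdot x})$ do not decay exponentially. So there are a sequence $k^n$ with $|c_{k^n}|=e^{-o(|k^n|_1)}$, and an index $j$, such that
\[
k^n_j\ge|k^n|_1/d>0,\qquad k_j^{n+1}\ge2k_j^n .
\]
Let $e_j$ be the $j$-th unit vector. For $r$ and $c$ small, the couplings
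\[
f_\e(x)=s(x-c\e e_j)+c\e e_j-s(x)
\]
satisfy the hypotheses of (4). For real $\e$, the measure $\mu_{f_\e}$ is the translate of $\mu_0$ by $c\e e_j$. The observable $O=\sum_ne^{-r'|k^n|_1}e^{ik^n\cdot x}$ is holomorphic in the interior of $D_{r'}$, and
\[
\mu_{f_\e}(O)=\sum_ne^{-r'|k^n|_1}c_{k^n}\,(e^{ic\e})^{k^n_j}.
\]
This is a lacunary power series in $e^{ic\e}$, with radius of convergence at most $e^{dr'}$. By Hadamard's gap theorem it has a natural boundary on a horizontal line within distance $dr'/c$ of the real axis. So the width in (4) has the right order in $r'$.

\section{A Phase Transition in a Uniformly Anosov Lattice}

We construct a hyperbolic map that preserves a given Gibbs measure exactly. The idea of realizing a spin system by coupled maps goes back to Sakaguchi \cite{Sa} and to Gielis and MacKay \cite{GM}, who used discontinuous maps.

Let $I=\Z^2$ and $x_\xi=(p_\xi,q_\xi)\in\T^2$. Let $s(p,q)=(Kp-q,p)$, where $K$ is a large even integer. Let $\mu_N$ denote the SRB measure on $V_N=[-N,N]^2$ with periodic boundary conditions, as in \cite{BFG}. For $M\in\R$ define the analytic circle diffeomorphism
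\[
G(q,M)=2\pi\,\frac{\int_0^qe^{M\cos u}du}{\int_0^{2\pi}e^{M\cos u}du},\qquad\text{so that}\qquad G(q+\pi,-M)=G(q,M)+\pi .
\]
Put $M_\xi(p)=h+J\sum_{|\eta-\xi|=1}\cos p_\eta$, and define $S_{J,h}(p,q)=(p',p)$ by
\begin{equation}\label{map}
G\big(p'_\xi,M_\xi(p)\big)=Kp_\xi-G\big(q_\xi,M_\xi(p)\big).
\end{equation}
Then $S_{0,0}=S_0$ is the uncoupled map. The difference $f_{J,h}=S_{J,h}-S_0$ is a translation invariant nearest neighbor coupling, real analytic in all variables and parameters.

\stat{Theorem B1}{\it There are $J_1$, $K$ and $c>0$ such that:
\begin{description}
\item{(1)} for $0\le\e\le1$, $0\le J\le J_1$ and $|h|\le1$, the maps $S_0+\e f_{J,h}$ are Anosov diffeomorphisms on every $V_N$, with cones and rates independent of $N$ and of the parameters;
\item{(2)} for $S_0+\e f_{J_1,0}$, the mean value $\mu_N(\cos p_0\cos q_0)$ tends to $0$ for small $\e$, and is at least $c$ for $\e=1$ and large $N$. So no subsequence converges on $[0,1]$ to a real analytic function of $\e$;
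\item{(3)} for $S_{J_1,h}$, we have $\liminf_N\mu_N(\cos p_0)\ge c$ if $0<h\le1$, and $\limsup_N\mu_N(\cos p_0)\le-c$ if $-1\le h<0$.
\end{description}}

\subsection{Hyperbolicity}

Let $J_1$ be given. The linearization of $S_0+\e f_{J,h}$ has the form
\[
\dot p'=KD_1\dot p+B\dot p-D_2\dot q,\qquad\dot q'=\dot p .
\]
Here $D_1,D_2$ are diagonal with entries in $[1/C,C]$, and $B$ has norm at most $C$ on $\ell^\infty$. The constant $C$ depends on $J_1$, but not on $K$ or $N$. For fixed $p$, each $q_\xi\mapsto p'_\xi$ is a circle diffeomorphism, so the map is a diffeomorphism. For $K$ large, in the $\ell^\infty$ norm,
\[
|\dot q|\le|\dot p|\ \Rightarrow\ |\dot p'|\ge2|\dot p|=2|\dot q'|,\qquad
|\dot p'|\le|\dot q'|\ \Rightarrow\ |\dot q|\ge2|\dot q'|=2|\dot p| .
\]
These are the cone conditions, and (1) follows.

\subsection{The SRB Measure}

On $V_N$ consider the probability measure with density proportional to
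\begin{equation}\label{gibbs}
\exp\Big(J\sum_\xi\sum_{|\eta-\xi|=1}\cos q_\xi\cos p_\eta+h\sum_\xi(\cos p_\xi+\cos q_\xi)\Big).
\end{equation}
Given $p$, the variables $G(q_\xi,M_\xi(p))$ are independent and uniform. By \eqref{map} so are the variables $G(p'_\xi,M_\xi(p))$. Hence $(p,p')$ has the same law as $(p,q)$. The density is symmetric in $p$ and $q$, so it is preserved by $S_{J,h}$. A smooth invariant measure of an analytic Anosov diffeomorphism is ergodic. Thus \eqref{gibbs} is the SRB measure $\mu_N$ of $S_{J,h}$.

This is an Ising ferromagnet with the continuous spins $\cos p_\xi$ and $\cos q_\xi$. We use Wells' inequality \cite{BLP,MSW}: for every even, compactly supported single spin distribution other than $\delta_0$ there is $t>0$ such that, in every finite ferromagnet with nonnegative fields, the expectations of products of spins are at least those of the same model with spins $\pm t$.

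Let $L=2N+1$. Send $\xi\in\Z^2$ to the spin $\cos p_{\xi\bmod L}$ if $\xi_1+\xi_2$ is even, and to $\cos q_{\xi\bmod L}$ if it is odd. As $L$ is odd, this embeds the rectangle $[-N,L+N]\times[-N,N]$ in the interaction graph of \eqref{gibbs}. It sends $(0,0)$ to $\cos p_0$ and $(L,0)$ to $\cos q_0$. By the inequalities of Wells and Griffiths, for $h\ge0$,
\[
\mu_N(\cos p_0\cos q_0)\ge t^2\langle\sigma_{(0,0)}\sigma_{(L,0)}\rangle,\qquad\mu_N(\cos p_0)\ge t\langle\sigma_{(0,0)}\rangle .
\]
The brackets refer to the ordinary Ising model on the rectangle, with free boundary, coupling $Jt^2$ and field $ht$.

Fix $J=J_1$ large, and use two classical facts \cite{FV}. At zero field the first bracket is bounded below by a positive constant for large $N$, by the Peierls argument. For $h>0$ the second converges to a limit not smaller than the spontaneous magnetization, which is positive. Together with the symmetry $h\to-h$ of \eqref{gibbs}, this proves (3) and the claim for $\e=1$ in (2).

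\subsection{Weak Coupling}

Let $S_\e=S_0+\e f_{J_1,0}$ on the infinite lattice. Let $R_0$ add $\pi$ to $p_\xi$ for even $\xi_1+\xi_2$, and to $q_\xi$ for odd $\xi_1+\xi_2$. Let $R_1$ be the same map with the parities exchanged. Since $K$ is even and $G(q+\pi,-M)=G(q,M)+\pi$, the coupling is invariant under both maps, and
\[
S_\e R_0=R_1S_\e,\qquad S_\e R_1=R_0S_\e .
\]
So all the images of $m$ under the iterates of $S_\e$ are invariant under $R_0$. This map changes the sign of $\cos p_0\cos q_0$, whose mean value therefore vanishes at all times. For small $\e$, items (2) and (3) of the main theorem give $\mu_N(\cos p_0\cos q_0)\to0$. This completes the proof of Theorem B1.

\begin{thebibliography}{99}\small

\bibitem{BL} W. Bahsoun, C. Liverani, {\it Mean field coupled dynamical systems: bifurcations and phase transitions}, arXiv:2402.11076.

\bibitem{BLS} W. Bahsoun, C. Liverani, F. M. S\'elley, {\it Globally coupled Anosov diffeomorphisms: statistical properties}, Comm. Math. Phys. (2023); arXiv:2208.02517.

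\bibitem{BaK} J.-B. Bardet, G. Keller, {\it Phase transitions in a piecewise expanding coupled map lattice with linear nearest neighbour coupling}, Nonlinearity 19 (2006).

\bibitem{BFG} F. Bonetto, P. Falco, A. Giuliani, {\it Analyticity of the SRB measure of a lattice of coupled Anosov diffeomorphisms of the torus}, J. Math. Phys. 45 (2004); arXiv:math-ph/0312032.

\bibitem{Bo} R. Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BK} J. Bricmont, A. Kupiainen, {\it Coupled analytic maps}, Nonlinearity 8 (1995), 379--396.

\bibitem{BLP} J. Bricmont, J. L. Lebowitz, C.-E. Pfister, {\it Periodic Gibbs states of ferromagnetic spin systems}, J. Stat. Phys. 24 (1981).

\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, {\it Spacetime chaos in coupled map lattices}, Nonlinearity 1 (1988), 491--516.

\bibitem{EH} C. J. Earle, R. S. Hamilton, {\it A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970).

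\bibitem{FR} T. Fischer, H. H. Rugh, {\it Transfer operators for coupled analytic maps}, Ergodic Theory Dynam. Systems 20 (2000).

\bibitem{FV} S. Friedli, Y. Velenik, {\it Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GBG} G. Gallavotti, F. Bonetto, G. Gentile, {\it Aspects of Ergodic, Qualitative and Statistical Theory of Motion}, Springer, 2004.

\bibitem{GC} G. Gallavotti, E. G. D. Cohen, {\it Dynamical ensembles in stationary states}, J. Stat. Phys. 80 (1995).

\bibitem{GM} G. Gielis, R. S. MacKay, {\it Coupled map lattices with phase transition}, Nonlinearity 13 (2000), 867--888.

\bibitem{HK} Y. Hafouta, Yu. Kifer, {\it Nonconventional Limit Theorems and Random Dynamics}, World Scientific, 2018.

\bibitem{Ja} E. J\"arvenp\"a\"a, {\it An SRB-measure for globally coupled circle maps}, Nonlinearity 10 (1997).

\bibitem{JL} M. Jiang, R. de la Llave, {\it Smooth dependence of thermodynamic limits of SRB-measures}, Comm. Math. Phys. 211 (2000); {\it Linear response function for coupled hyperbolic attractors}, Comm. Math. Phys. 261 (2006).

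\bibitem{JP} M. Jiang, Ya. B. Pesin, {\it Equilibrium measures for coupled map lattices: existence, uniqueness and finite-dimensional approximations}, Comm. Math. Phys. 193 (1998).

\bibitem{Ma} R. S. MacKay, {\it Indecomposable coupled map lattices with non-unique phase}, in Lecture Notes in Phys. 671, Springer, 2005.

\bibitem{MSW} J. Madrid, B. Simon, D. R. Wells, {\it Comparison of Ising models under change of a priori measure}, preprint, 2022.

\bibitem{dM} A. de Maere, {\it Phase transition and correlation decay in coupled map lattices}, arXiv:0906.3017.

\bibitem{Man} A. Manning, {\it There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974).

\bibitem{PS} Ya. B. Pesin, Ya. G. Sinai, {\it Space-time chaos in chains of weakly interacting hyperbolic mappings}, Adv. Soviet Math. 3 (1991), 165--198.

\bibitem{Rue} D. Ruelle, {\it Differentiation of SRB states}, Comm. Math. Phys. 187 (1997), 227--241.

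\bibitem{Ru02} H. H. Rugh, {\it Coupled maps and analytic function spaces}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem{Ru10} H. H. Rugh, {\it Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory}, Ann. of Math. 171 (2010).

\bibitem{Sa} H. Sakaguchi, {\it Phase transitions in coupled Bernoulli maps}, Progr. Theoret. Phys. 80 (1988).

\bibitem{Si} Ya. G. Sinai, {\it Gibbs measures in ergodic theory}, Russian Math. Surveys 27 (1972).

\bibitem{SW} J. Sj\"ostrand, W.-M. Wang, {\it Supersymmetric measures and maximum principles in the complex domain. Exponential decay of Green's functions}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 347--414.

\bibitem{We} D. Weingarten, {\it Complex probabilities on $\R^N$ as real probabilities on $\C^N$ and an application to path integrals}, Phys. Rev. Lett. 89 (2002), 240201.

\end{thebibliography}

\end{document}
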